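\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\COA}{\mathcal{C}(\Sigma_A)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}

\title[Ground states and endpoints of Lyapunov spectra]{Ground states of Cuntz--Krieger algebras and the endpoints of Lyapunov spectra for Kleinian groups}
\author{Claude}
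\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer, Stadlbauer and Stratmann attached to each essentially free Kleinian group an analytic family of KMS states, indexed by an interval of Lyapunov exponents, and gave a formula for their Hausdorff dimensions. We determine what happens at the zero temperature endpoints of this interval. For every such group, in any dimension and with or without parabolic elements, the KMS states accumulate on ground states carried by a set of box dimension zero. At distance $\eps$ from the endpoint their dimension is $O(|\log\eps|^{-\kappa})$, where $\kappa>0$ depends only on the dimension of hyperbolic space. For Fuchsian groups we obtain the bound $O(\log|\log\eps|/|\log\eps|)$, and an explicit Schottky group shows that this is optimal. The underlying counting estimate holds for all non-elementary finitely generated Kleinian groups and all word metrics.
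\end{abstract}
\maketitle

\section{Introduction}

When a quantum mechanical system is cooled down, its KMS states accumulate on ground states, and one asks how much entropy survives in the limit. For a potential on a subshift of finite type, this \emph{residual entropy} is the largest entropy of an invariant measure which optimises the potential. In multifractal analysis it gives the value of a dimension spectrum at an end of its domain. It vanishes for generic H\"older potentials (\cite{Sch}), but it is positive for some, and genericity says nothing about a potential which is prescribed by geometry.

The potential studied here is $J=\log|T'|$, where $T$ is the boundary map of an essentially free Kleinian group $G$ acting on hyperbolic $(n+1)$--space. Let $\pi:\Sigma_A\to L(G)$ be the associated coding of the limit set. Kesseb\"ohmer, Stadlbauer and Stratmann (\cite[Theorem 4.1]{KSS}, building on \cite{KS}) constructed an analytic family $\{\sigma_{s(\alpha)} : \alpha\in(\alpha_-,\alpha_+)\}$ of KMS states on the Cuntz--Krieger algebra $\OA$. The restriction $m_{s(\alpha)}$ of $\sigma_{s(\alpha)}$ to $\COA$ is an invariant measure, and with $h$ denoting entropy their result reads
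\begin{equation}\label{eq:KSS}
\sigma_{s(\alpha)}(J)=\alpha,\qquad \dim_H(m_{s(\alpha)}\circ\pi^{-1})=h(m_{s(\alpha)})/\alpha .
\end{equation}
The temperature is zero at $\alpha_+$, and also at $\alpha_-$ if $G$ has no parabolic elements. For groups without parabolic elements the theorem in \cite{KSS} is stated on the closed interval. Since $s$ is infinite at the endpoints, this has to be read as a statement about limits, and neither the limiting states nor the limiting dimension are identified there. For a large class of Fuchsian groups, Jaerisch and Takahasi (\cite{JT}) have since shown that the Lyapunov spectrum is continuous on the closed interval and is given by a Legendre transform, but their theorem does not evaluate it at these endpoints. The purpose of this paper is to evaluate it, in all dimensions and with a rate.

In Section 2 we introduce extremal words, along which the displacement in hyperbolic space is optimal up to a small error, and collect their basic properties. In Section 3 we show that the number of extremal words of length $m$ is at most $\exp(Cm^{1-\kappa})$, for an explicit $\kappa=\kappa(n)>0$, and at most polynomial in $m$ if $n=1$ (see Theorem \ref{complexity}).

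In Section 4 we apply this to KMS states. For small $\eps>0$ put
\[
\omega_1(\eps):=\frac{\log|\log\eps|}{|\log\eps|},\qquad \omega_n(\eps):=\frac{1}{|\log\eps|^{\kappa}}\quad(n\ge2).
\]
Our main result (see Theorem \ref{main}) is that for every essentially free Kleinian group and each zero temperature endpoint $\alpha_*$,
\[
\dim_H(m_{s(\alpha)}\circ\pi^{-1})\le C\,\omega_n(|\alpha-\alpha_*|).
\]
Moreover, every accumulation point $\sigma$ of the KMS states at $\alpha_*$ is a ground state with
\[
\sigma(J)=\alpha_*,\qquad \dim_H(\sigma|_{\COA}\circ\pi^{-1})=0 .
\]
Thus \eqref{eq:KSS} extends to $\alpha_*$, with the value zero. The counting estimate behind this does not need $G$ to be essentially free, or even geometrically finite (see Corollary \ref{allgroups}).

The closest earlier results concern dynamics on a circle. Bochi and Rams (\cite{BR}), using ideas of Bousch and Mairesse (\cite{BM}), proved that Lyapunov optimising measures have zero entropy for dominated one-step cocycles of real $2\times2$ matrices with a non-overlapping condition (see also \cite{Moh}, and \cite{GS} for analytic expanding circle maps). For Fuchsian Schottky groups, the vanishing without a rate is essentially their theorem, and our Lemma \ref{circle} is a quantitative form of their argument. Canary and Kim (\cite{CK}) recently proved an analogous vanishing theorem for the comparison of two hyperbolic metrics, by means of geodesic laminations on surfaces. The order of the circle and the topology of surfaces have no counterpart for $n\ge2$, and we use a different mechanism. If there were many extremal words, the box theorem of Erd\H{o}s (\cite{Erd}) would give one in which $2(n+3)$ blocks can be altered independently. All these alterations have nearly the same displacement. From this we obtain an invertible $(n+3)\times(n+3)$ matrix of Lorentz products of vectors in $\R^{n+2}$, which is impossible.

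The appendix contains a Schottky group for which the dimension is bounded below by a multiple of $\omega_1$, and for which the KMS states have no limit at $\alpha_+$. So the rate is optimal for $n=1$, it cannot be replaced by a power of $\eps$ for any $n$, and accumulation points cannot be replaced by limits. For $n\ge2$ we do not determine the optimal power of the logarithm.

\section{Subshifts, Kleinian groups and extremal words}

Let $n\ge1$ and equip $\R^{n+2}$ with the form $\langle X,Y\rangle=X_0Y_0-\sum_{k\ge1}X_kY_k$. Hyperbolic space is $\{X:\langle X,X\rangle=1,\ X_0>0\}$, with metric given by $\cosh d(X,Y)=\langle X,Y\rangle$ and origin $o=(1,0,\dots,0)$. Its isometries act linearly, and a point $\xi$ of the boundary $\mathbb{S}^n$ corresponds to the null vector $(1,\xi)$. For an isometry $g$ define $c(g)\ge 1$ and $\zeta(g)\in\R^{n+1}$ by
\[
go=c(g)\,(1,\zeta(g)),\quad\text{so that}\quad c(g)=\langle o,go\rangle=\cosh d(o,go).
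\]
We use Gromov hyperbolicity in two standard forms. With an absolute constant $C$, and with $2(X|Y):=d(o,X)+d(o,Y)-d(X,Y)$, these are
\begin{gather}
(X|Y)\ge\min\{(X|Z),(Z|Y)\}-C,\label{hyp1}\\
\begin{split}
d(X,X')&+d(Y,Y')\\
&\le\max\{d(X,Y)+d(X',Y'),\,d(X,Y')+d(X',Y)\}+C.
\end{split}\label{hyp2}
\end{gather}

\begin{prop}\label{rules}
For all isometries $f,g,h$ the following holds.
\begin{enumerate}
\item $1-|\zeta(g)|^2=c(g)^{-2}$ and $c(g^{-1}h)=c(g)c(h)(1-\zeta(g)\cdot\zeta(h))$.
\item $c(g^{-1})=c(g)$ and $c(gh)\le2c(g)c(h)$.
\item $|c(fgh)c(g)-c(fg)c(gh)|\le c(f)c(g)c(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first two statements follow from the definitions. For (3), absorb isometries fixing $o$ into $f$ and $h$, so that $g$ becomes a translation along the first coordinate axis. With $X=f^{-1}o$ and $Y=ho$, expansion gives
\[
\langle X,gY\rangle c(g)-\langle X,go\rangle\langle o,gY\rangle=-X_1Y_1-c(g)\sum_{k\ge2}X_kY_k .
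\]
By the Cauchy--Schwarz inequality this has modulus at most $c(g)X_0Y_0$.
\end{proof}

Now let $G$ be a Kleinian group, that is, a discrete group of isometries. Let $I$ be a finite alphabet, $A$ a transition matrix over $I$, and $g_i\in G$ for $i\in I$. We write $\W$ for the set of admissible words, including the empty word, and $\W^m$ for those of length $|w|=m$. For $w=w_0\dots w_{m-1}$ put $g_w:=g_{w_0}\cdots g_{w_{m-1}}$ and $c(w):=c(g_w)$. Given $\lambda>0$ and a sign $\sg\in\{1,-1\}$, the \emph{deficit} of $w$ is
\[
r(w):=\sg\,(\lambda|w|-\log c(w)).
\]
We shall have $\sg=1$ when $\lambda$ is the maximal growth rate, and $\sg=-1$ when it is the minimal one.

\begin{defn}
These data, together with a set $\V\subset\W$, form an \emph{extremal system} if there is a constant $C$ such that
\begin{itemize}
\item[(E1)] $r(w)\ge-C$ for all $w\in\W$;
\item[(E2)] $r(uv)\ge r(u)+r(v)-C$ whenever $uv\in\W$;
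\item[(E3)] $\V$ is closed under taking subwords, and for each $m$ the map $w\mapsto g_w$ is at most $C$--to--one on $\V^m:=\V\cap\W^m$.
\end{itemize}
For $q\in\W$ put $\psi(q):=\inf\{r(pq):pq\in\W\}$. For $0<\eta\le1$, a word $z$ is \emph{$\eta$--extremal} if there are words $p,q$ with $pzq\in\W$ and
\[
r(pzq)\le\psi(q)+\eta .
\]
The pair $(p,q)$ is then called a \emph{witness} for $z$.
\end{defn}

The function $\psi$ plays the role of an extremal norm in the theory of the joint spectral radius (see e.g.\ \cite{Mor}, \cite{BR}). Note that $-C\le\psi(q)\le r(q)$ and $\psi(wq)\ge\psi(q)$.

We fix an extremal system. The letter $C$ and the symbols $O$ and $\asymp$ refer to constants which may change from line to line and which depend only on the system. In particular they do not depend on words, lengths or $\eta$, nor on the parameter $R$ below until it has been fixed.

\begin{fact}[\textbf{Straightness}]\label{straight}
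Let $z$ be $\eta$--extremal with witness $(p,q)$. Then all subwords of $z$ are $\eta$--extremal. Moreover, $c(w)\asymp e^{\lambda|w|}$ for every subword $w$ of $pz$, and $c(wq)\asymp e^{\lambda|w|}c(q)$ for every suffix $w$ of $pz$.
\end{fact}

\begin{proof}
If $z=z'wz''$ then $(pz',z''q)$ is a witness for $w$, since $\psi(z''q)\ge\psi(q)$. For a subword $w$ of $pz$, (E1) and (E2) give
\[
r(w)+r(q)-C\le r(pzq)\le r(q)+1,
\]
so $|r(w)|\le C$. For a suffix they give $r(q)-C\le r(wq)\le r(pzq)+C$, so $|r(wq)-r(q)|\le C$.
\end{proof}

\begin{fact}[\textbf{Abundance}]\label{abundance}
If $w=z_1\dots z_K\in\W$, then at most $(r(w)+C)/\eta$ of the words $z_k$ fail to be $\eta$--extremal.
\end{fact}

\begin{proof}
The numbers $\psi(z_k\dots z_K)-\psi(z_{k+1}\dots z_K)$ are non-negative, and their sum is at most $r(w)+C$. If the $k$th of them is less than $\eta$, then $z_k$ is $\eta$--extremal.
\end{proof}

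\begin{fact}[\textbf{Equal displacement}]\label{equal}
Let $uwv$ and $uw'v$ be $\eta$--extremal, with $|w|=|w'|$ and $|u|=|v|=k$. Then
\[
c(uw'v)/c(uwv)=1+O(\eta+e^{-\lambda k}).
\]
\end{fact}

\begin{proof}
By Fact \ref{straight} we may assume that $k$ is large. Let $(p,q)$ be a witness for $uwv$, and let $y\in\{w,w'\}$. The word $puyvq$ is admissible. Proposition \ref{rules} (3) for $(g_{uy},g_v,g_q)$, together with Fact \ref{straight}, gives
\[
c(uyvq)=c(uyv)\,\frac{c(vq)}{c(v)}\,\bigl(1+O(e^{-\lambda k})\bigr)\asymp e^{\lambda|uyv|}c(q).
\]
Since $c(yvq)\le Ce^{\lambda|yv|}c(q)$, a second application to $(g_p,g_u,g_{yvq})$ gives
\[
c(puyvq)=c(uyv)\,\frac{c(pu)c(vq)}{c(u)c(v)}\,\bigl(1+O(e^{-\lambda k})\bigr).
\]
The fraction does not depend on $y$. Hence the inequality $r(puwvq)\le r(puw'vq)+\eta$ implies $r(uwv)\le r(uw'v)+\eta+O(e^{-\lambda k})$. Now exchange $w$ and $w'$.
\end{proof}

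Two words $w,w'$ of equal length are called \emph{$R$--separated} if $d(g_wo,g_{w'}o)\ge R$ and $d(g_w^{-1}o,g_{w'}^{-1}o)\ge R$.

\begin{fact}[\textbf{Separation}]\label{colour}
For each $R$ there is $C_R$ such that every $\V^m$ can be coloured with $C_R$ colours in such a way that distinct words of the same colour are $R$--separated.
\end{fact}

\begin{proof}
If $w,w'$ are not $R$--separated, then $g_w^{-1}g_{w'}$ or $g_wg_{w'}^{-1}$ lies in the finite set $\{g\in G:d(o,go)<R\}$. By (E3), the graph formed by such pairs has degree bounded independently of $m$.
\end{proof}

The next fact shows that the displacement becomes much too large if two adjacent alterations of a word are composed in the wrong order.

\begin{fact}[\textbf{Reversed alterations}]\label{reverse}
Let $R$ be sufficiently large, and let $a,a'$ and $b,b'$ be $R$--separated pairs such that $uabv$, $ua'bv$ and $uab'v$ are $1$--extremal. Put $B:=g_{ua'}g_{ua}^{-1}$ and $B':=g_{uab'}g_{uab}^{-1}$. Then
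\[
c(B'Bg_{uabv})\ge C^{-1}e^{2R}\,c(uabv).
\]
\end{fact}

\begin{proof}
Let $\ell:=|uabv|$ and consider the points
\[
Y:=o,\quad Y':=B'^{-1}o,\quad X:=g_{uabv}o,\quad X':=BX=g_{ua'bv}o .
\]
Since $B'X=g_{uab'v}o$, Fact \ref{straight} shows that $d(X,Y)$, $d(X',Y)$ and $d(X,Y')$ are all equal to $\lambda\ell+O(1)$. It also shows that $(g_ao|g_{abv}o)$ and $(g_{a'}o|g_{a'bv}o)$ are equal to $\lambda|a|+O(1)$, whereas $(g_ao|g_{a'}o)\le\lambda|a|-R/2+C$. For large $R$, two applications of \eqref{hyp1} therefore give $(g_{abv}o|g_{a'bv}o)\le\lambda|a|-R/2+C$. This means that
\[
d(X,X')=d(g_{abv}o,g_{a'bv}o)\ge2\lambda|bv|+R-C .
\]
The same argument for the inverses gives
\[
d(Y,Y')=d(g_{uab}^{-1}o,g_{uab'}^{-1}o)\ge2\lambda|ua|+R-C .
\]
So the left hand side of \eqref{hyp2} is at least $2\lambda\ell+2R-C$. For large $R$ the maximum in \eqref{hyp2} must be its first entry, and hence $d(o,B'BX)=d(X',Y')\ge\lambda\ell+2R-C$.
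\end{proof}

Finally we give a criterion for (E1) and (E2), in which these are of course not assumed. Its proof is the usual quasi-multiplicativity argument (cf.\ \cite{Feng}). A \emph{loop} at $j\in I$ is a word $l$ which begins with $j$ and satisfies $lj\in\W$.

\begin{fact}[\textbf{Maximal growth}]\label{maximal}
Let $A$ be irreducible, and suppose that for each $j\in I$ the elements $g_l$, where $l$ is a loop at $j$, have no common fixed point in $\mathbb{S}^n$. Then {\rm(E1)} and {\rm(E2)} hold for $\sg=1$ and
\[
\lambda=\lim_{m\to\infty}\frac1m\max_{w\in\W^m}\log c(w).
\]
\end{fact}

\begin{proof}
The existence of the limit and (E2) follow from Proposition \ref{rules} (2). Let $i,j\in I$, and let $X,Y$ lie in the compact set $\{(1,\zeta):|\zeta|\le1\}$. We claim that $\langle Y,g_uX\rangle>0$ for some $u$ with $iuj\in\W$. Otherwise fix one $u$ with $iuj\in\W$. Then $g_uX$ and all $g_ug_lX$, with $l$ a loop at $j$, are null vectors proportional to $Y$. So all $g_l$ fix the boundary point given by $X$, a contradiction.

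By compactness, finitely many words $u$ suffice, with a uniform lower bound. Taking $Y=g_v^{-1}o/c(v)$ and $X=g_wo/c(w)$, we find for all non-empty $v,w\in\W$ a word $u$ with $|u|\le C$, $vuw\in\W$ and $c(vuw)\ge c(v)c(w)/C$. Joining $K$ copies of $w$ in this way and letting $K\to\infty$ gives $\log c(w)\le\lambda|w|+C$.
\end{proof}

\section{The complexity of extremal words}

In this section we count the extremal words of an extremal system. Let $\E(m,\eta)$ be the set of $\eta$--extremal words in $\V^m$, and let $E(m,\eta)$ be its cardinality. Define $N$, $Q$ and $\kappa=\kappa(n)\in(0,1)$ by
\[
N:=n+3,\qquad Q:=16N^2+2N,\qquad Q^{1-\kappa}:=Q-4^{-N}.
\]

\begin{lem}\label{nocube}
There are $R$ and $m_0$ such that the following is impossible for $m\ge m_0$ and $\eta\le e^{-\lambda Qm}$. The words $u,v$ have length $8N^2m$, the pairs $w_j^0,w_j^1\in\W^m$ are $R$--separated for $1\le j\le2N$, and all the words
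\[
u\,w_1^{e_1}\dots w_{2N}^{e_{2N}}\,v,\qquad e\in\{0,1\}^{2N},
\]
are $\eta$--extremal.
\end{lem}

\begin{proof}
Suppose that such words exist. Let $f\in G$ be the element represented by the word with $e=0$, and put
\[
B_j:=g_{uw_1^0\dots w_{j-1}^0w_j^1}\;g_{uw_1^0\dots w_{j-1}^0w_j^0}^{-1}.
\]
Then $B_jf$ is represented by the word in which only $e_j$ equals $1$. For $i<j$, the element $B_iB_jf$ is represented by the word in which only $e_i$ and $e_j$ equal $1$. Regarding isometries as linear maps, define an $N\times N$ matrix by
\begin{align*}
M_{ij}&:=\frac{\langle(B_{2i}^{-1}-1)o,\,(B_{2j-1}-1)fo\rangle}{c(f)}\\
&\phantom{:}=\frac{c(B_{2i}B_{2j-1}f)-c(B_{2i}f)-c(B_{2j-1}f)+c(f)}{c(f)}.
\end{align*}
The first expression shows that $M$ has rank at most $n+2$, so $\det M=0$. We estimate the entries by means of the second.

If $i<j$, then $2i<2j-1$, and all four terms come from the given words. By Fact \ref{equal},
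\[
|M_{ij}|\le Ce^{-8N^2\lambda m}\qquad(i<j).
\]
On the diagonal we apply Fact \ref{reverse} with $B=B_{2i-1}$ and $B'=B_{2i}$. It gives $M_{ii}\ge C^{-1}e^{2R}-C$, and we fix $R$ so that $M_{ii}\ge1$.

For arbitrary $i,j$ we have $B_{2i}B_{2j-1}f=g_u\gamma g_v$, where $\gamma$ is a product of at most $10N$ of the elements $g_{w_k^e}^{\pm1}$. By Proposition \ref{rules} (2) and Fact \ref{straight}, it follows that $|M_{ij}|\le Ce^{8N\lambda m}$.

In the expansion of the determinant, each term other than the diagonal one contains an entry with $i<j$. Therefore
\[
\det M\ge1-Ce^{-8N^2\lambda m}e^{8N(N-1)\lambda m}=1-Ce^{-8N\lambda m},
\]
which is positive for large $m$. This is a contradiction.
\end{proof}

\begin{cor}\label{recursion}
If $\eta\le e^{-\lambda Qm}$, then $E(Qm,\eta)\le C\,E(m,\eta)^{Q-4^{-N}}$.
\end{cor}

\begin{proof}
We follow the proof of the box theorem of \cite{Erd}. We may assume $m\ge m_0$ and $E:=E(m,\eta)\ge1$. Colour $\V^m$ as in Fact \ref{colour}, with $R$ from Lemma \ref{nocube}. Each word in $\E(Qm,\eta)$ consists of $Q$ blocks from $\E(m,\eta)$. Fix the first $8N^2$ blocks, the last $8N^2$ blocks and the colours of the $2N$ middle blocks. This can be done in at most $CE^{16N^2}$ ways. Let $F\subset\E(m,\eta)^{2N}$ be the set of middle parts which then occur, and write $\#F=\delta E^{2N}$.

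Consider the tuples $(w_j^0,w_j^1)_{j\le2N}$ for which $(w_j^{e_j})_j\in F$ for all $e$. Applying the Cauchy--Schwarz inequality once in each of the $2N$ coordinates shows that there are at least $\delta^{4^N}E^{4N}$ of them. By Lemma \ref{nocube}, each has $w_j^0=w_j^1$ for some $j$, so there are at most $2NE^{4N-1}$. Hence $\delta\le(2N/E)^{4^{-N}}$, as required.
\end{proof}

For $n=1$ the order of the circle gives more.

\begin{lem}\label{circle}
If $n=1$ and $\eta\le e^{-2\lambda m}$, then $E(2m,\eta)\le C\,E(m,\eta)$.
\end{lem}

\begin{proof}
We may assume that $m$ is large. Let $\arg g$ be the argument of $\zeta(g)\in\R^2$. If $c(g),c(h)\ge e^{\lambda m}/C$, then Proposition \ref{rules} (1) gives
\begin{equation}\label{cosine}
\frac{c(g^{-1}h)}{c(g)c(h)}=1-\cos(\arg g-\arg h)+O(e^{-2\lambda m}).
\end{equation}
For each $z=uv\in\E(2m,\eta)$, where $|u|=|v|=m$, choose a witness $(p,q)$, and put $x:=\arg g_{vq}$ and $y:=\arg g_{pu}^{-1}$. By \eqref{cosine} and Fact \ref{straight}, the distance between $x$ and $y$ is at least some constant $\delta>0$. Divide the circle into finitely many arcs shorter than $\delta/4$. Sort the words $z$ into classes according to the arcs containing $x$ and $y$, the last letter of $u$, and the colours of $u$ and $v$ from Fact \ref{colour}. It suffices to show that, for a suitable $R$, each class has at most $2E(m,\eta)$ elements.

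Let $z,z'$ belong to one class, and mark the data of $z'$ by primes. The words $p'u'vq$ and $puv'q'$ are admissible, so
\[
r(puvq)+r(p'u'v'q')\le r(p'u'vq)+r(puv'q')+2\eta .
\]
The word lengths cancel. With $\phi(x,y):=\log(1-\cos(x-y))$, we obtain from \eqref{cosine} that
\[
\sg\,\bigl(\phi(x,y)+\phi(x',y')-\phi(x,y')-\phi(x',y)\bigr)\ge-Ce^{-2\lambda m}.
\]
Since $\partial_x\partial_y\phi=(1-\cos(x-y))^{-1}\ge1/2$, in angular coordinates on the two arcs we have
\begin{equation}\label{monotone}
\sg\,(x-x')(y-y')\ge-Ce^{-2\lambda m}.
\end{equation}

Next, \eqref{cosine} for the pair $(g_v,g_{vq})$ shows that $x$ is within $Ce^{-\lambda m}$ of $\arg g_v$. So $|x-x'|\le Ce^{-\lambda m}$ if $v=v'$. If $v\ne v'$, then \eqref{cosine} for the pair $(g_v,g_{v'})$ gives $|x-x'|\ge(C^{-1}e^{R/2}-C)e^{-\lambda m}$. The same holds for $y$ and $u$. Hence for large $R$ the values of $x$ induce a linear order on the words $v$ which occur in the class, and the values of $\sg y$ induce one on the words $u$. By \eqref{monotone} we cannot have both $u<u'$ and $v>v'$. The class is therefore a chain in the product of these two orders, and has at most $2E(m,\eta)$ elements.
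\end{proof}

We can now state the outcome of this section. Put $D:=2$ and $\Phi_1(m):=\log(2m)$ if $n=1$. Put $D:=Q$ and $\Phi_n(m):=m^{1-\kappa}$ if $n\ge2$.

\begin{thm}\label{complexity}
For every extremal system the following holds.
\begin{enumerate}
\item If $m$ is a power of $D$ and $\eta\le e^{-\lambda m}$, then $E(m,\eta)\le\exp(C\Phi_n(m))$.
\item For all sufficiently small $\eps>0$,
\[
\limsup_{k\to\infty}\frac1k\log\#\{w\in\V^k:r(w)\le\eps k\}\le C\,\omega_n(\eps).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\ell_j:=\log\max\{1,E(D^j,\eta)\}$, so that $\ell_0\le\log\#I$. As long as $D^{j+1}\le m$, Corollary \ref{recursion} gives $\ell_{j+1}\le Q^{1-\kappa}\ell_j+C$ if $n\ge2$, and Lemma \ref{circle} gives $\ell_{j+1}\le\ell_j+C$ if $n=1$. This proves (1).

For (2), put $\eta:=\sqrt\eps$ and let $m$ be the largest power of $D$ with $\eta\le e^{-\lambda m}$. Then $m\asymp|\log\eps|$, and (1) yields
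\begin{equation}\label{rate}
\frac{\log(E(m,\eta)+1)}{m}+2m\eta\log\#I\le C\,\omega_n(\eps).
\end{equation}
Give the weight $1$ to each word in $\E(m,\eta)$, and the weight $(\#I)^{-m}$ to each other word in $\V^m$. The total weight is at most $E(m,\eta)+1$. Cut a word $w\in\V^k$ with $r(w)\le\eps k$ into $\lfloor k/m\rfloor$ blocks of length $m$ and a remainder. For large $k$, Fact \ref{abundance} shows that at most $2\eta k$ blocks are not $\eta$--extremal. So the product of the weights of the blocks is at least $(\#I)^{-2m\eta k}$. The number of such words is therefore at most $(\#I)^{m+2m\eta k}(E(m,\eta)+1)^{k/m}$, and \eqref{rate} gives (2).
\end{proof}

\section{Ground states and endpoints of Lyapunov spectra for Kleinian groups}

We now turn to the setting of \cite[Section 4]{KSS}. A non-elementary Kleinian group $G$ is \emph{essentially free} if it has a finite-sided Poincar\'e polyhedron in which faces that meet inside hyperbolic space have commuting side pairings. The side pairings define a Markov map $T$ of the radial limit set $L_r(G)$, with a finite partition indexed by $I$ and an incidence matrix $A$. We write $g_i^{-1}$ for the generator by which $T$ acts on the $i$th atom, and $(\Sigma_A,\theta)$ for the associated one-sided subshift. We need only the following features of this construction.

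The matrix $A$ is irreducible and aperiodic, and $\#I\ge2$. The coding map $\pi:\Sigma_A\to L(G)$ is continuous and satisfies $\pi(x)=g_{x_0}\pi(\theta x)$. Each radial limit point has exactly one code, and such codes occur in every cylinder $[w]$. The geometric potential is $J(x)=\log|(g_{x_0}^{-1})'(\pi x)|$. If $G$ has no parabolic elements, then $T$ is expanding and $J$ is H\"older continuous.

Let $P$ denote topological pressure, put $J_s:=sJ+P(-sJ)$, and let $I_s$ be the normalised potential cohomologous to $J_s$. By \cite[Theorem 4.1]{KSS} there is a real analytic function $s$ on an interval $(\alpha_-,\alpha_+)\subset\R_+$ with the following properties. For each $\alpha$ in this interval there is a unique $(I_{s(\alpha)},1)$--KMS state $\sigma_{s(\alpha)}$ on $\OA$, and $\sigma_{s(\alpha)}(J)=\alpha$. Its restriction $m_{s(\alpha)}$ to $\COA$ is a $\theta$--invariant weak $(-I_{s(\alpha)})$--Gibbs measure, and $\dim_H(m_{s(\alpha)}\circ\pi^{-1})=\sigma_{s(\alpha)}(J_{s(\alpha)})/\alpha$. The weak Gibbs property gives $h(m_s)=\int I_s\,dm_s=\int J_s\,dm_s$, so this is \eqref{eq:KSS}.

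By Remark (1) following that theorem and the variational principle, $\alpha_+$ is the maximum of $\int J\,d\mu$ over all invariant probability measures $\mu$. If there are no parabolic elements, then $\alpha_-$ is the minimum, and it is positive. We call $\alpha_*$ a \emph{zero temperature endpoint} if $\alpha_*=\alpha_+$, or if $\alpha_*=\alpha_-$ and $G$ has no parabolic elements. We put $\sg=1$ in the first case and $\sg=-1$ in the second. Birkhoff sums are written as $f^{(m)}:=\sum_{k<m}f\circ\theta^k$.

\begin{lem}\label{system}
The data $\lambda=\alpha_*$, $\sg$ and $\V=\W$ form an extremal system. For $w\in\W^m$ and $x\in[w]$ we have
\begin{gather}
r(w)\le\sg\,(m\alpha_*-J^{(m)}(x))+C,\label{deficit}\\
|\pi(x)-\zeta(g_w)|\le2e^{-J^{(m)}(x)}.\label{shadow}
\end{gather}
Furthermore, there is a real valued $\chi\in\COA$ such that
\[
H:=\sg\,(\alpha_*-J)+\chi\circ\theta-\chi\ge0 .
\]
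\end{lem}

\begin{proof}
The conformal derivative satisfies $|g'(\xi)|^{-1}=\langle g^{-1}o,(1,\xi)\rangle$. Hence for $x\in[w]$,
\begin{equation}\label{poisson}
\begin{split}
e^{J^{(m)}(x)}&=c(w)\bigl(1-\zeta(g_w^{-1})\cdot\pi(\theta^mx)\bigr),\\
e^{-J^{(m)}(x)}&=c(w)\bigl(1-\zeta(g_w)\cdot\pi(x)\bigr).
\end{split}
\end{equation}
Note that $|\zeta-\xi|^2/2\le1-\zeta\cdot\xi\le2$ for $|\zeta|\le1=|\xi|$. The first identity thus gives $e^{J^{(m)}(x)}\le2c(w)$, and the second then gives \eqref{shadow}. Each of the finitely many sets $\pi(\theta[i])$ contains two distinct points, and $\zeta(g_w^{-1})$ cannot be close to both. Therefore
\begin{equation}\label{supJ}
\sup_{[w]}J^{(m)}=\log c(w)+O(1).
\end{equation}

Suppose that $w,w'\in\W^m$ have the same last letter and that $g_w=g_{w'}$. Choose $y$ with $wy\in\Sigma_A$ and $\pi(y)\in L_r(G)$. Then $wy$ and $w'y$ code the same radial limit point, so $w=w'$. This proves (E3).

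Let $\sg=1$. At each letter there are two distinct loops $l,l'$ of equal length. By (E3), the group generated by $g_l$ and $g_{l'}$ has exponential growth. A Kleinian group which fixes a boundary point is virtually abelian, so Fact \ref{maximal} applies. By \eqref{supJ}, the number $\lambda$ in that fact is $\lim m^{-1}\max J^{(m)}=\alpha_+$, and \eqref{deficit} holds.

Let $\sg=-1$. Since $J$ is H\"older continuous, \eqref{supJ} gives $J^{(m)}=\log c(w)+O(1)$ on all of $[w]$. This yields (E2) and \eqref{deficit}. Extending $w$ by boundedly many letters to the period of a periodic point shows that $J^{(m)}\ge m\alpha_--C$ on $[w]$, which is (E1).

Finally define, with the empty word allowed,
\[
\chi(x):=\sup\bigl\{\sg\,(J^{(|w|)}(wx)-|w|\alpha_*):wx\in\Sigma_A\bigr\}.
\]
By (E1) and \eqref{deficit} we have $0\le\chi\le C$. Restricting the supremum for $\chi(\theta x)$ to words ending in $x_0$ gives $H\ge0$. If $\sg=-1$, the functions in the supremum are equicontinuous on each cylinder $[i]$, because $J$ is H\"older continuous. If $\sg=1$, then by \eqref{poisson} their exponentials are Lipschitz functions of $\pi(x)$, with constant $c(w)e^{-|w|\alpha_+}\le C$. In both cases $\chi$ is continuous.
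\end{proof}

Let $S_i$ be the generators of $\OA$. The function $H$ defines the gauge action $\alpha_H^t(S_i)=e^{\mathrm{i}tH}S_i$. The elements $Y=fS_vS_w^*$, with $f\in\COA$, span a dense invariant $*$--subalgebra, and they are entire analytic with
\begin{equation}\label{gauge}
\alpha_H^z(Y)=e^{\mathrm{i}zH^{(|v|)}}\,Y\,e^{-\mathrm{i}zH^{(|w|)}}
\end{equation}
(see \cite[Fact 1]{KSS}). A state $\sigma$ is an \emph{$H$--ground state} if $z\mapsto\sigma(X\alpha_H^z(Y))$ is bounded on the upper half-plane for all $X\in\OA$ and all these $Y$ (cf.\ \cite[Proposition 5.3.19]{BrR}).

The \emph{Mather set} $\Sigma_*$ is the closure of the union of the supports of all invariant probability measures $\mu$ with $\int J\,d\mu=\alpha_*$. The level sets of the Lyapunov exponent are
\[
M_\alpha:=\pi\bigl(\{x\in\Sigma_A:J^{(m)}(x)/m\to\alpha\}\bigr).
\]

\begin{thm}\label{main}
Let $G$ be an essentially free Kleinian group acting on hyperbolic $(n+1)$--space, possibly with parabolic elements, and let $\alpha_*$ be a zero temperature endpoint.
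\begin{enumerate}
\item For all sufficiently small $\eps>0$, every invariant probability measure $\mu$ with $|\int J\,d\mu-\alpha_*|\le\eps$ satisfies $h(\mu)\le C\omega_n(\eps)$. In particular, for $\alpha\in(\alpha_-,\alpha_+)$ near $\alpha_*$,
\[
\dim_H\bigl(\sigma_{s(\alpha)}|_{\COA}\circ\pi^{-1}\bigr)\le C\,\omega_n(|\alpha-\alpha_*|).
\]
\item At most $\exp(C\Phi_n(m))$ words of length $m$ occur in $\Sigma_*$. The set $\pi(\Sigma_*)$ has box dimension zero, and $\dim_H(M_{\alpha_*})=0$.
\item Every weak$^*$ accumulation point $\sigma$ of the states $\sigma_{s(\alpha)}$, as $\alpha\to\alpha_*$, is an $H$--ground state. Its restriction $\mu$ to $\COA$ is $\theta$--invariant and supported on $\Sigma_*$, and
\[
\sigma(J)=\alpha_*,\qquad\dim_H(\mu\circ\pi^{-1})=h(\mu)/\alpha_*=0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eps\ge0$, and let $\mu$ be invariant with $|\int J\,d\mu-\alpha_*|\le\eps$. Write $b(m,\eta)$ for the measure of the union of the cylinders $[w]$ with $w\in\W^m\setminus\E(m,\eta)$. Apply Fact \ref{abundance} to the first $K$ blocks of length $m$ of a point $x$, use \eqref{deficit}, and integrate. This gives $K\,b(m,\eta)\le(\eps Km+C)/\eta$. Letting $K\to\infty$, we obtain
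\begin{equation}\label{bad}
b(m,\eta)\le\eps m/\eta .
\end{equation}

For (1), choose $\eta=\sqrt\eps$, the length $m$ and the weights as in the proof of Theorem \ref{complexity} (2). Jensen's inequality for these weights gives
\begin{align*}
m\,h(\mu)&\le-\sum_{w\in\W^m}\mu([w])\log\mu([w])\\
&\le\log(E(m,\eta)+1)+b(m,\eta)\,m\log\#I .
\end{align*}
By \eqref{bad} we have $b(m,\eta)\le m\eta$, so \eqref{rate} yields $h(\mu)\le C\omega_n(\eps)$. The bound for the dimension follows from \eqref{eq:KSS}, since $\alpha_*>0$.

For (2), use \eqref{bad} with $\eps=0$. It shows that each word occurring in $\Sigma_*$ is $\eta$--extremal for every $\eta$. Theorem \ref{complexity} (1) bounds the number of these words when $m$ is a power of $D$. That number is non-decreasing in $m$, so the bound holds for all $m$.

If $\int J\,d\mu=\alpha_*$, then $\int H\,d\mu=0$. Hence the continuous function $H\ge0$ vanishes on the invariant set $\Sigma_*$, and there $J^{(m)}=m\alpha_*+O(1)$. By \eqref{shadow}, the set $\pi(\Sigma_*)$ is covered by $e^{o(m)}$ balls of radius $Ce^{-m\alpha_*}$. So it has box dimension zero.

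Now fix a small $\eps>0$, and suppose that $J^{(m)}(x)/m\to\alpha_*$. By \eqref{deficit} and \eqref{shadow}, for all large $m$ the point $\pi(x)$ lies within $e^{-m\alpha_*/2}$ of $\zeta(g_w)$, for some $w\in\W^m$ with $r(w)\le\eps m$. Theorem \ref{complexity} (2) therefore gives $\dim_H(M_{\alpha_*})\le2C\omega_n(\eps)/\alpha_*$. Letting $\eps\to0$ completes the proof of (2).

For (3), note that invariance and the identity $\sigma_{s(\alpha)}(J)=\alpha$ pass to weak$^*$ limits. Thus $\mu$ is invariant with $\int J\,d\mu=\alpha_*$, and so it is supported on $\Sigma_*$. By (1) and (2) its entropy and its dimension vanish. Let $Y=fS_vS_w^*$ and $t:=\operatorname{Im}z\ge0$. Since $H\ge0$, the first factor in \eqref{gauge} has norm at most $1$. Hence
\[
\alpha_H^z(Y)^*\alpha_H^z(Y)\le\|f\|^2e^{2tH^{(|w|)}} .
\]
As $H^{(|w|)}=0$ on the support of $\mu$, the Cauchy--Schwarz inequality for $\sigma$ gives $|\sigma(X\alpha_H^z(Y))|\le\|X\|\,\|f\|$. So $\sigma$ is an $H$--ground state.
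\end{proof}

Theorem \ref{complexity} also applies to groups for which no boundary map is available.

\begin{cor}\label{allgroups}
Let $G$ be any non-elementary finitely generated Kleinian group acting on hyperbolic $(n+1)$--space, and let $|\cdot|$ be the word length for any finite symmetric generating set. Let $\lambda$ be either the upper or the lower limit of $d(o,go)/|g|$ as $|g|\to\infty$. Then for all sufficiently small $\eps>0$,
\[
\limsup_{k\to\infty}\frac1k\log\#\bigl\{g\in G:|g|=k,\ |d(o,go)-\lambda k|\le\eps k\bigr\}\le C\,\omega_n(\eps).
\]
\end{cor}

\begin{proof}
Call the lexicographically least shortest word for an element of $G$ its normal form. Subwords of normal forms are normal forms. By Theorem \ref{complexity} (2), it suffices to find an extremal system with rate $\lambda$ in which every normal form is spelled by a word of $\V$.

For the upper limit, take the full shift over the generators, and let $\V$ be the set of normal forms. The loops at any letter represent all of $G$, so Fact \ref{maximal} applies. Its growth rate equals $\lambda$, and this is positive because $G$ contains a loxodromic element.

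Let $\lambda$ be the lower limit. If $\lambda=0$, the claim follows directly from the volume bound $\#\{g:d(o,go)\le\eps k\}\le Ce^{n\eps k}$. If $\lambda>0$, the orbit map is a quasi-isometric embedding, and $G$ is word hyperbolic. The normal forms are then spelled by the paths from the initial state of a finite deterministic automaton in which all states can be reached (see \cite{Ep}). Let $I$ be its set of edges, let $\V=\W$ be the set of all its paths, and put $\sg=-1$.

A path is determined by its first state and its group element, which gives (E3). Paths are geodesic in $G$, so (E2) follows from the stability of quasi-geodesics. For a loop $l$ all powers are geodesic, whence $d(o,g_lo)\ge\lim_Kd(o,g_l^Ko)/K\ge\lambda|l|$. A path inside a strongly connected component extends to a loop by boundedly many edges, so it satisfies (E1). An arbitrary path consists of boundedly many such paths and single edges, and (E1) follows from (E2).
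\end{proof}

{\bf Remarks.}

(1) By Proposition \ref{example} below, the modulus $\omega_1$ in Theorem \ref{main} is optimal for Fuchsian groups. The Poincar\'e extensions of that example show that for $n\ge2$ the optimal modulus lies between $\omega_1$ and $\omega_n$. We have not tried to optimise $\kappa$, and we do not know whether $\omega_1$ is valid in all dimensions.

(2) If $G$ has parabolic elements, then $\alpha_-$ corresponds to the finite parameter $s=\delta(G)$, the exponent of convergence. This endpoint is discussed in \cite[Section 4, Remark (1)]{KSS}. Theorem \ref{main} covers all the remaining ones.

(3) Theorem \ref{main} is not a consequence of the regularity of $J$. For any subshift $Z\subset\Sigma_A$, the Lipschitz potential $-\operatorname{dist}(\cdot,Z)$ is maximised by every invariant measure on $Z$. Our proof uses the discreteness of $G$ in Fact \ref{colour}, negative curvature in Fact \ref{reverse}, and the finite dimensional linear action in Lemma \ref{nocube}.

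\section{Appendix}

Here we construct the example which shows the limits of Theorem \ref{main}. Divergence at zero temperature is known for other systems, for instance for Lipschitz potentials on the full shift (\cite{CH}) and for geometric potentials of quadratic-like maps (\cite{CRL}). As in those papers, it results from a competition between two subsystems.

\begin{prop}\label{example}
There is a Fuchsian Schottky group of rank six with the following properties.
\begin{enumerate}
\item For all $\alpha$ near $\alpha_+$ we have $\dim_H(m_{s(\alpha)}\circ\pi^{-1})\ge C^{-1}\omega_1(\alpha_+-\alpha)$.
\item There is a finite union $\sA$ of cylinders such that $\sigma_{s(\alpha)}(\1_{\sA})$ has lower limit $0$ and upper limit $1$ as $\alpha\to\alpha_+$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The group.} We work in $\mathrm{SL}_2(\R)$, with $\mathrm{SO}(2)$ fixing $o$. The boundary is the projective line, and $|g'([v])|=|v|^2/|gv|^2$. Let $(t_0,t_1,t_2):=(\frac1{40},\frac1{20},\frac1{80})$, and put $0':=0$, $1':=2$, $2':=1$. For $j=0,1,2$ let $R_j$ be the rotation by $j\pi/6$, and let
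\[
\Delta:=\begin{pmatrix}\Lambda&0\\0&\Lambda^{-1}\end{pmatrix},\quad
L_j:=\begin{pmatrix}1&0\\t_j&1\end{pmatrix},\quad
U_j:=\begin{pmatrix}1&-t_j\\0&1\end{pmatrix}.
\]
Here $\Lambda$ is large, and we put $\rho:=\Lambda^{-2}$. The generators are
\[
a_j:=R_j\,\Delta\,R_j^{-1},\qquad b_j:=R_jL_j\,\Delta\,U_{j'}R_{j'}^{-1}.
\]
Each is displayed in the form $g=X_g\Delta Y_g$. Its inverse has this form too, with $X_{g^{-1}}=Y_g^{-1}W$ and $Y_{g^{-1}}=W^{-1}X_g^{-1}$, where $W$ is the rotation by $\pi/2$. The vectors $v_g:=X_ge_1$ for $g=a_j,a_j^{-1},b_j,b_{j'}^{-1}$ are, in this order,
\[
R_je_1,\quad R_je_2,\quad R_j(e_1+t_je_2),\quad R_j(t_je_1+e_2).
\]
These span twelve distinct lines. As $\Lambda\to\infty$, the half-plane of points closer to $go$ than to $o$ shrinks to $[v_g]$. So for large $\Lambda$ the twelve half-planes have disjoint closures, and their complement is a Poincar\'e polygon for a Schottky group. The shift $\Sigma_A$ consists of the reduced sequences, and $\pi(x)$ lies on the boundary of the half-plane of $x_0$.

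For a reduced pair $gh$ put $K_{gh}:=Y_gX_h$. Then $K_{h^{-1}g^{-1}}$ is the transpose of $K_{gh}$, and the upper left entry of $K_{gh}$ is $\det(v_h,v_{g^{-1}})$. For the pairs $a_ja_j$, $a_jb_j$ and $b_{j'}a_j$ the matrix is $1$, $L_j$ and $U_j$, respectively. We call these pairs and their inverses \emph{free}, and all other reduced pairs \emph{costly}. For a costly pair the modulus of the upper left entry is $t_j$, or $1-t_j^2$, or within $0.11$ of $1/2$ or $\sqrt3/2$. In each case it lies strictly between $0$ and $1$.

\emph{The potential.} In this step the constants do not depend on $\Lambda$. Write $\pi(x)=[X_{x_0}(e_1+z(x)e_2)]$, so that $z\to0$ uniformly as $\Lambda\to\infty$. With $K=K_{x_0x_1}$, the relation $\pi(x)=x_0\pi(\theta x)$ becomes
\[
z(x)=\rho\,\frac{K_{21}+K_{22}z(\theta x)}{K_{11}+K_{12}z(\theta x)} .
\]
Hence $z=O(\rho)$. The same computation shows that $J$ is cohomologous to $2\log\Lambda-2\varphi$, where
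\[
\varphi(x):=-\log|K_{11}+K_{12}z(\theta x)| .
\]

Cut a word at its costly pairs into \emph{segments}. A \emph{run} of type $j$ and length $k\ge1$ is a subword $b_{j'}a_j^kb_j$ or its inverse; consecutive runs share a letter. At a costly pair we have $\varphi\ge2c_1$ for some constant $c_1>0$. At a free pair we have $\varphi=0$, unless the pair is $b_{j'}a_j$ or $b_j^{-1}a_j^{-1}$. At most once in each segment such a pair does not start a run, and there $\varphi=O(\rho)$.

Suppose that $x$ starts with a run of type $j$ and length $k$, which is followed in its segment by $k'\ge0$ consecutive letters of the form $a_i^{\pm1}$. The recursion for $z$ gives $z(\theta^{k+1}x)=O(\rho^{k'+1})$, and then
\begin{align*}
\varphi(x)&=-\log\bigl(1-t_j\rho^k(t_j+O(\rho^{k'+1}))\bigr)\\
&=t_j^2\rho^k+O(\rho^{2k}+\rho^{2k'+2}).
\end{align*}
We charge the error $\rho^{2k'+2}$ to the next run of the segment if there is one, and otherwise to the end of the segment. Put $V_j^\pm(k):=t_j^2\rho^k\pm C_1\rho^{2k}$, with a suitable constant $C_1$. For large $\Lambda$ we obtain, on each cylinder $[w]$,
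\begin{equation}\label{energy}
\begin{split}
\varphi^{(|w|)}&\ge\sum_{\text{runs in }w}V_j^-(k)+c_1\,\#\{\text{costly pairs in }w\}-C,\\
\varphi^{(|w|)}&\le\sum_{\text{runs in }w}V_j^+(k)+C\quad\text{if $w$ has no costly pair.}
\end{split}
\end{equation}
We now fix $\Lambda$, so large that also $\rho<1/4$ and $V_j^-(k)\ge t_j^2\rho^k/2$.

By \eqref{energy}, every invariant measure $\mu$ has $\int\varphi\,d\mu\ge0$. Equality holds for the fixed point $a_0a_0\dots$, so $\alpha_+=2\log\Lambda$. The measure $m_s$ is the equilibrium state $\mu_\beta$ of $-\beta\varphi$ with $\beta=-2s$. As $\varphi$ is H\"older continuous and not cohomologous to a constant, the number $\alpha_+-\alpha=2\int\varphi\,d\mu_\beta$ decreases strictly and continuously to $0$ as $\beta\to\infty$.

\emph{Two generating functions.} Let $\beta$ be large. For $q>0$ put
\[
Z_j(q):=\sum_{k\ge1}\exp\bigl(-q(k+1)-\beta t_j^2\rho^k\bigr),
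\]
and define $Z_j^\pm$ in the same way with $V_j^\pm(k)$ in place of $t_j^2\rho^k$. Uniformly in $q$,
\begin{equation}\label{Zerror}
|Z_j^\pm-Z_j|\le\sum_{k\ge1}C_1\beta\rho^{2k}\exp(-\beta t_j^2\rho^k/2)=O(1/\beta).
\end{equation}
Define $\tau_j$ by $\beta t_j^2=\rho^{-\tau_j}$, and let $\tau:=\tau_0$. Then $\tau_1=\tau+\vartheta$ and $\tau_2=\tau-\vartheta$, where $\rho^{-\vartheta}=4$ and hence $0<\vartheta<1$.

Let $Y$ be a random variable with $\mathbb{P}(Y\le y)=\exp(-\rho^y)$. Summing a geometric series gives
\[
Z_j(q)=(e^q-1)^{-1}\,\mathbb{E}\exp\bigl(-q\max\{1,\lceil Y+\tau_j\rceil\}\bigr).
\]
The upper tail of $Y$ is exponential and its lower tail is doubly exponential. With $\Psi(\tau):=\mathbb{E}(\lceil Y+\tau\rceil-\tau)$, Taylor expansion therefore gives, for $1/\tau\le q\le1$,
\begin{equation}\label{Zexp}
\log Z_j(q)=-\log(e^q-1)-q\tau_j-q\Psi(\tau_j)+O(q^2).
\end{equation}
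The function $\Psi$ is continuous and has period $1$. Since $\rho^Y$ is exponentially distributed, its first Fourier coefficient is
\[
\frac{\mathbb{E}\,e^{2\pi\mathrm{i}Y}}{2\pi\mathrm{i}}=\frac{\Gamma(1+2\pi\mathrm{i}/\log\rho)}{2\pi\mathrm{i}}\ne0 .
\]
As $\vartheta$ is not an integer, $\Xi(\tau):=\Psi(\tau+\vartheta)+\Psi(\tau-\vartheta)-2\Psi(\tau)$ does not vanish identically. It has mean zero, so it takes both signs.

Put $F_{\sA}:=Z_0^2$ and $F_{\sB}:=Z_1Z_2$, and let $q_{\sA}$ and $q_{\sB}$ be the points where these decreasing functions equal $1$. By \eqref{Zexp}, both are asymptotic to $(\log\tau)/\tau$, and
\[
\log F_{\sB}(q_{\sA})=-q_{\sA}\,\Xi(\tau)+O(q_{\sA}^2).
\]
For $q\ge1/\tau$ we have $Z_j\le\tau$ and $|Z_j'|\le\tau^2$, so $|F_{\sB}'|\le2\tau^3$. Thus if $\Xi(\tau_*)\ne0$, then for all large $\tau\in\tau_*+\N$,
\begin{equation}\label{gap}
\operatorname{sign}(q_{\sA}-q_{\sB})=\operatorname{sign}\Xi(\tau_*),\qquad|q_{\sA}-q_{\sB}|\ge\tau^{-4}.
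\end{equation}

\emph{The pressure.} Let $\sA$ be the set of sequences beginning with $a_0^{\pm1}$ or $b_0^{\pm1}$, and let $\sB$ be its complement. This divides the letters into two classes, and each segment uses only one of them. With $\gamma:=\beta^{-1/2}$, we claim that for large $\beta$,
\begin{equation}\label{pressure}
\max\{q_{\sA},q_{\sB}\}-\gamma\le P(-\beta\varphi)\le q_{\sA}\mu_\beta(\sA)+q_{\sB}\mu_\beta(\sB)+\gamma .
\end{equation}
Form $F_{\sA}^\pm$ and $F_{\sB}^\pm$ from the $Z_j^\pm$. By \eqref{Zerror} we have $F_{\sB}^\pm(q_{\sB})=1+O(\tau/\beta)$. Increasing $q$ by $\gamma$ multiplies $F_{\sB}^\pm$ by at most $e^{-\gamma}$, so
\[
F_{\sB}^+(q_{\sB}-\gamma)>1,\qquad F_{\sB}^-(q_{\sB}+\gamma)\le1-\gamma/2 .
\]
The same holds for $\sA$.

Consider the series $\sum_w\sup_{[w]}\exp(-\beta\varphi^{(|w|)}-q|w|)$ with $q=q_{\sB}-\gamma$. By \eqref{energy}, the words $b_2a_1^{k_1}b_1a_2^{k_2}b_2\dots$ which consist of $2k$ runs contribute at least $e^{-C\beta}F_{\sB}^+(q)^k$. So the series diverges, and $P(-\beta\varphi)\ge q$. The same argument for $\sA$ completes the lower bound in \eqref{pressure}.

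For the upper bound, put $f:=-\beta\varphi-q_{\sA}\1_{\sA}-q_{\sB}\1_{\sB}-\gamma$. Give a letter the weight $e^{-q_{\sA}-\gamma}$ or $e^{-q_{\sB}-\gamma}$ according to its class, and give a run the additional weight $e^{-\beta V_j^-(k)}$. A segment consists of a chain of runs, possibly reduced to one letter $b_j^{\pm1}$ or empty, with a power of a letter $a_i^{\pm1}$ at either end. The two ends contribute a factor $O(\tau^2)$ to the total weight of all segments, and the chains contribute a factor $O(\tau/\gamma)$. By \eqref{energy}, each costly pair contributes a further factor $e^{-c_1\beta}$. Since $e^{-c_1\beta}\tau^3/\gamma\to0$, the series $\sum_w\sup_{[w]}\exp f^{(|w|)}$ converges for large $\beta$. Hence $h(\mu_\beta)+\int f\,d\mu_\beta\le P(f)\le0$, which is the upper bound in \eqref{pressure}.

\emph{Conclusion.} If $\Xi(\tau_*)>0$, then \eqref{gap} and \eqref{pressure} give $\mu_\beta(\sB)\le2\gamma\tau^4\to0$ along $\tau\in\tau_*+\N$. If $\Xi(\tau_*)<0$, they give $\mu_\beta(\sA)\to0$ in the same way. This proves (2).

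For (1), put $\eps:=\alpha_+-\alpha$. By \eqref{pressure},
\[
h(\mu_\beta)-\beta\eps/2=P(-\beta\varphi)\ge\frac{\log\tau}{2\tau}>0 .
\]
Since $h(\mu_\beta)\le\log12$, this gives $\beta\le C/\eps$, and so $\tau\le C|\log\eps|$. Therefore $h(\mu_\beta)\ge C^{-1}\omega_1(\eps)$, and (1) follows from \eqref{eq:KSS}.
\end{proof}

\end{document}
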